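\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\monster}{\mathcal U}
\newcommand{\down}{{\downarrow}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title{Distal sequences and the decomposition of types\\ in NIP theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We decompose any type over a $\kappa$-saturated model of an NIP theory into a generically stable partial type, limit types of distal indiscernible sequences, and a remainder that can be compressed on every set of size less than $\kappa$. This combines decomposition theorems of Shelah and of Simon. We also show that every unstable NIP theory has a non-constant distal indiscernible sequence, which answers a question of Simon, and that every directed set definable in an NIP structure is Tukey equivalent to a finite product of regular cardinals.
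\end{abstract}

\section*{Introduction}

A theory is NIP if none of its formulas shatters arbitrarily large finite sets. The class has two extremes. At one end are the stable theories, whose indiscernible sequences carry no order. At the other are the distal theories of \cite{distal}, such as those of $\mathbb R$ and $\mathbb Q_p$. Their indiscernible sequences are \emph{distal}: points inserted in different cuts cannot interact. A guiding idea of the subject is that a general NIP theory is assembled from these two kinds of behaviour.

Simon \cite{decomp} made this precise for types. Every type has a stable part, which is a generically stable partial type, and modulo that part it is compressible: each finite piece follows from one formula of bounded complexity. Two problems are left open in that paper. The first is whether distality itself must appear, that is, whether an unstable NIP theory always has a non-constant distal sequence. The second is whether the theorem can be combined with Shelah's decomposition of types over saturated models \cite{Sh900,Sh950}, which compresses infinite pieces of a type but has no generically stable part. We solve both. The main result is the following.

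\begin{thm}\label{th_main}
Let $T$ be NIP, let $M$ be a $\kappa$-saturated model with $\kappa>|T|$, and let $a$ be a tuple of length at most $|T|$. There are a tuple $c$ of length at most $|T|$ and a partial type $\pi(x,z)$ with the following properties.

\textbf{(1)} Stable part: $\pi$ is generically stable over a subset of $M$ of size at most $|T|$, and $(a,c)\models\pi|M$.

\textbf{(2)} Distal part: $c=(c_\xi)_{\xi<\eta}$ with $c_\xi\models\lim(I_\xi)|Mc_{<\xi}$, where each $I_\xi$ is a distal indiscernible sequence in $M$ whose length is a regular cardinal strictly between $|T|$ and $\kappa$.

\textbf{(3)} Compression: for every $A\subseteq M$ with $|A|<\kappa$ there is $E\subseteq M$ with $|E|\leq|T|$ such that
\[\tp(ac/E)\ \cup\ \tp(c/M)\ \cup\ \pi|M\ \vdash\ \tp(ac/A).\]
\end{thm}

For an example, take a dense linear order with an equivalence relation that has infinitely many classes, all dense. Let $a$ lie in a new class, and in a cut whose left side has uncountable cofinality less than $\kappa$. Then $\pi$ says that the class is new, and $c$ is a pair of points around $a$ that realize the limit type of a sequence cofinal in the left side. For that sequence to be distal, it has to be chosen inside a single class.

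In general it is not clear that there are any distal sequences to choose from. So a large part of the work goes into constructing them, and this settles the first problem.

\begin{thm}\label{th_distal}
Every unstable NIP theory has a non-constant distal indiscernible sequence. More precisely, a type $p\in S(M)$ in an NIP theory is non-stable if and only if there is a non-constant distal sequence of realizations of $p$, indiscernible over $M$.
\end{thm}

The other ingredient explains why well-ordered sequences suffice. Compression is organized by definable directed sets, and these turn out to have the simplest possible cofinal structure.

\begin{thm}\label{th_tukey}
A directed set definable in an NIP structure is Tukey equivalent to a finite product of regular cardinals.
\end{thm}

It follows that over an arbitrary model, a $\phi$-type is the limit, modulo the stable part, of formulas indexed by such a product (Corollary \ref{cor_array}). None of the results needs a hypothesis on the size of the language or on cardinal arithmetic.

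\smallskip
The shape of Theorem \ref{th_main} is Shelah's, and so is the maximality argument that produces $c$. In \cite{Sh950}, the tuple $c$ is made of averages of indiscernible sequences together with types that do not split over sets of size less than $\beth_\omega+|T|^+$. Here the second kind is replaced by a generically stable partial type over $|T|$ parameters, and the sequences are distal. Shelah also shows that the compressing parameters can be chosen to reproduce the type being analysed. We do not address that refinement. Note too that clause (3) has no content when $\kappa=|T|^+$; at that scale the information is in Corollary \ref{cor_array}.

Bays, Ben-Neria, Kaplan and Simon \cite{BBKS} proved that a cofinal family of finite subsets of $\omega_1$ cannot be defined in an NIP structure. This is a special case of Theorem \ref{th_tukey}, and our use of free tuples and of cofinal sets that cannot be split develops their argument. We also rely on the main theorem of \cite{decomp} and on the rounded average theorem of Bays, Kaplan and Simon \cite{BKS}.

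\smallskip
Section \ref{sec_prel} collects the results that we quote. Section \ref{sec_dir} studies directed sets and proves Theorem \ref{th_tukey}. Section \ref{sec_distal} constructs definable types with distal Morley sequences and copies those sequences into saturated models. Theorems \ref{th_main} and \ref{th_distal} are proved in Section \ref{sec_main}.

\section{Preliminaries}\label{sec_prel}

From now on $T$ is a complete NIP theory in a language $L$, with monster model $\monster$. Our notation is that of \cite{decomp}, and \cite{guide} is a general reference. The variables of a type may form an infinite tuple. A formula \emph{decides} $\phi(x;b)$ if it implies $\phi(x;b)$ or implies $\neg\phi(x;b)$.

Given a relation $R\subseteq X\times E$, we say that $e\in E$ \emph{covers} $b\in X$ if $R(b,e)$ holds. A tuple $\bar e\in E^n$ covers $b$ if one of its entries does. To cover a set is to cover each of its elements.

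\subsection{Indiscernible sequences}

If $I$ is indiscernible and has no last element, $\lim(I)$ is the global type of the formulas that hold on an end segment of $I$. It is $I$-invariant. A cut is \emph{Dedekind} if both halves are non-empty, the left half has no last element and the right half has no first element. A tuple \emph{fills} a cut if inserting it there keeps the sequence indiscernible.

The sequence $I$ is \emph{distal} if, whenever $J$ is a dense sequence with the same EM-type and $u_1,u_2$ fill distinct Dedekind cuts of $J$, inserting both keeps $J$ indiscernible \cite[Definition 2.1]{distal}. This depends only on the EM-type of $I$.

\begin{lemma}\label{lem_crit}
Let $(d_i)_{i\in\mathbb Q}$ be indiscernible. If for all $i<j_1<\cdots<j_n$ we have
\[\tp(d_{j_1}\ldots d_{j_n}/d_i)\vdash\tp(d_{j_1}\ldots d_{j_n}/d_{<i}),\]
then the sequence is distal.
\end{lemma}
\begin{proof}
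Let $J,u_1,u_2$ be as in the definition, with $u_1$ in the lower cut. An increasing tuple of the enlarged sequence containing both new points can be written $(\bar y,\bar x)$, where $\bar y$ ends with $u_1$. Pick $w\in J$ between $u_1$ and the first entry of $\bar x$. Each of $(\bar y,w)$ and $(w,\bar x)$ contains only one new point, so it has the type prescribed by the EM-type. By hypothesis, so does $(\bar y,\bar x)$.
\end{proof}

\begin{fact}[Strong base change, {\cite[Lemma 2.8]{distal}}]\label{fact_base}
Let $u_1,u_2$ fill distinct Dedekind cuts $\mathfrak c_1,\mathfrak c_2$ of a dense indiscernible sequence $J$, and let $A\supseteq J$. There is $u_1'u_2'\equiv_J u_1u_2$ such that each $u_k'$ realizes over $A$ the limit type of the left half of $\mathfrak c_k$.
\end{fact}

\subsection{Externally definable sets}

An \emph{external expansion} of a model $M$ is an expansion by externally definable relations. The largest one is denoted by $M^{\rm Sh}$.

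\begin{fact}\label{fact_ext}
Let $M\models T$.
\begin{enumerate}
\item {\rm\cite{Sh783}} Every set definable in an external expansion of $M$ is externally definable in $M$, and such an expansion is NIP.
\item {\rm(Honest definitions, \cite{CS})} If $Z\subseteq M^n$ is externally definable, there is $\theta(x;v)\in L$ such that for every finite $Z_0\subseteq Z$ there is $v\in M$ with $Z_0\subseteq\theta(M;v)\subseteq Z$.
\end{enumerate}
\end{fact}

A predicate $Z$ is the trace of an external instance of $\phi(x;y)$ if and only if all the sentences $\forall x_1\ldots x_n\exists y\bigwedge_i(Z(x_i)\leftrightarrow\phi(x_i;y))$ hold. Hence an elementary extension of an external expansion $N$ of $M$ is an external expansion of its own $L$-reduct. It follows that $N$ and $M$ have the same externally definable sets.

An \emph{external extension} of $N$ is an external expansion of a model of $T$, in a language containing that of $N$, whose reduct to the language of $N$ is an elementary extension of $N$. By the same sentences, the union of a chain of external extensions is an external extension.

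\subsection{Compression}

A complete type $p$ is \emph{compressible} if for every $\phi(x;y)$ there is $\zeta(x;t)$ such that each finite part of $p_\phi$ is implied by an instance of $\zeta$ belonging to $p$. We then say that $\zeta$ compresses $p_\phi$.

A partial type $\pi$ over $\monster$, closed under consequences, is \emph{generically stable over $B$} if two conditions hold. First, for each $\phi$ the set $\{b:\phi(x;b)\in\pi\}$ is a union of $B$-definable sets. Second, if $a_k\models\pi|Ba_{<k}$ for all $k<\omega$, then each formula of $\pi$ holds of all but finitely many $a_k$.

\begin{fact}[\cite{decomp}]\label{fact_simon}
In any NIP theory, let $M$ be a model and $a$ a tuple of length at most $|T|$. There are $B\subseteq M$ with $|B|\leq|T|$ and $\pi(x)$ generically stable over $B$, with $a\models\pi|M$, such that for each $\phi(x;y)$ there are $\zeta(x;t)\in L$ and $\delta(x;t,y)\in L(B)$ as follows.
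\begin{enumerate}
\item Every instance $\delta(x;e,b)$ belongs to $\pi$.
\item For every finite $A_0\subseteq M^{|y|}$ there is $e\in M$ such that $\zeta(a;e)$ holds and $\zeta(x;e)\wedge\delta(x;e,b)$ decides $\phi(x;b)$ for all $b\in A_0$.
\end{enumerate}
\end{fact}

For finite $a$ this is Theorem 4.1 and Corollaries 4.9 and 4.10 of \cite{decomp}, with $\delta$ as constructed in the proof of Corollary 4.9. For infinite $a$, take the union of the partial types attached to the finite subtuples. It is contained in any global coheir of $\tp(a/M)$ and is generically stable, by Proposition 2.6 and the observation after Lemma 2.9 there.

The next statement is the rounded average theorem, applied to the type that says ``I cover all of $X$''.

\begin{fact}[{\cite[Theorem 5.17]{BKS}}]\label{fact_bks}
Let $R\subseteq X\times E$ have finite VC-dimension, and suppose that every finite subset of $X$ is covered by an element of $E$. There are $n,k$, depending only on the VC-dimension, and sets $X_1,\ldots,X_n$ with union $X$, such that for every $l\leq n$ and every finite $F\subseteq X$:
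\begin{enumerate}
\item some $R(\cdot,e)$ agrees with $X_l$ on $F$;
\item there is $F'\subseteq X$ with $|F'|\leq k$ such that every $R(\cdot,e)$ agreeing with $X_l$ on $F'$ also agrees with it on $F$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem_directed}
Let $N$ be an external expansion of $M$ and let $R\subseteq X\times E$ be definable in $N$, with $X,E$ definable and non-empty. Suppose that every finite subset of $X$ is covered by an element of $E$. Then in a further external expansion there are $n$ and a definable family $(W_u)_{u\in D}$ of non-empty subsets of $E^n$ such that:
\begin{enumerate}
\item the intersection of any two members contains a member;
\item for each $b\in X$ there is $u$ such that every element of $W_u$ covers $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sets $X_l$ of Fact \ref{fact_bks} are externally definable by its first clause, so we may name them. For $u=(\bar b_1,\ldots,\bar b_n)\in(X^k)^n$, let $W_u$ consist of the tuples $(e_1,\ldots,e_n)$ such that $R(\cdot,e_l)$ agrees with $X_l$ on $\bar b_l$ for every $l$. These sets are non-empty by the first clause and satisfy (1) by the second. For (2), take every entry of $u$ equal to $b$.
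\end{proof}

In this situation $D$ is a directed set under the preorder given by $u\leq v\iff W_v\subseteq W_u$.

\section{Directed sets}\label{sec_dir}

In this section $(D,\leq)$ is a non-empty directed preorder whose theory is NIP. This holds whenever it is definable in an NIP structure. Until Section \ref{sec_conseq}, definability refers to $(D,\leq)$, with parameters. Write $\down u=\{x:x\leq u\}$, and let $d$ be the VC-dimension of the family of these sets.

A subset of $D$ is \emph{$\theta$-thin} if all its subsets of size at most $\theta$ are bounded in $D$. We define \emph{${<}\theta$-thin} in the same way.

\subsection{Covering by thin sets}

\begin{defi}
An \emph{$m$-closure} is a definable relation $C\subseteq D\times D^m$ whose fibres $C(\bar y)=\{x:C(x,\bar y)\}$ are all bounded. A tuple $\bar x=(x_0,\ldots,x_m)$ is \emph{$C$-free} if $x_j\notin C(\bar x_{\neq j})$ for every $j$. For $A\subseteq D$, let $\dim A$ be the least $m$ for which some $m$-closure has no free tuple in $A^{m+1}$.
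\end{defi}

A finite union of $m$-closures is an $m$-closure, and $\dim$ is monotone.

\begin{lemma}
We have $\dim D\leq d$.
\end{lemma}
\begin{proof}
The \emph{pattern} of $u$ on a tuple $\bar y$ is the set $\{i:y_i\leq u\}$. For $\bar y\in D^d$, let $C(\bar y)$ be the union, over all patterns that occur on $\bar y$, of the intersection of the sets $\down u$ where $u$ has that pattern. This is a $d$-closure.

Let $\bar x\in D^{d+1}$. Some pattern does not occur on $\bar x$; take a maximal one, $s$. It is not the full pattern, since $D$ is directed, so pick $j\notin s$. The pattern $s\cup\{j\}$ does occur. Thus $s$ occurs on $\bar x_{\neq j}$, and every $u$ with that pattern on $\bar x_{\neq j}$ lies above $x_j$. So $x_j\in C(\bar x_{\neq j})$.
\end{proof}

\begin{prop}\label{prop_cover}
For every infinite cardinal $\theta$, the set $D$ is a union of at most $\theta$ externally definable $\theta$-thin sets.
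\end{prop}
\begin{proof}
Among the subsets of $D$ of size at most $\theta$, choose $B$ of largest dimension $m$. Let $\Omega=\{A:B\subseteq A\subseteq D,\ |A|\leq\theta\}$. Call a subset of $\Omega$ \emph{null} if it is not cofinal under inclusion. A union of $\theta$ null sets is null, and $\Omega$ is not null.

For each $A\in\Omega$ pick an $m$-closure with no free tuple in $A$. There are countably many formulas, so on some non-null $\Omega_0$ these closures are instances $C(x,\bar y;c_A)$ of a single formula. Put
\[S(x,\bar y)=\{A\in\Omega_0:\ C(x,\bar y;c_A)\}.\]
Say that $S$ \emph{splits} $Y$ if neither $Y\cap S$ nor $Y\setminus S$ is null.

Take finitely many of the sets $S(x,\bar y)$, and let $Y_1,\ldots,Y_r$ be the non-null atoms of the algebra they generate on $\Omega_0$. If some $S(x,\bar y)$ splits more than $r/(m+2)$ atoms, add it to the list. This multiplies $r$ by at least $1+1/(m+2)$. By NIP and the Sauer--Shelah lemma, the number of atoms is polynomial in the length of the list, so the process stops. We may therefore assume that each $S(x,\bar y)$ splits at most $r/(m+2)$ of the $Y_l$.

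For each $l$, choose an ultrafilter $U_l$ on $\Omega$ that contains $Y_l$ and no null set. Define
\[K(x,\bar y)\iff S(x,\bar y)\in U_l\text{ for at least $r/(m+1)$ values of }l.\]
The relation $K$ is externally definable, being a Boolean combination of limits of instances of $C$. It has two further properties.

\begin{itemize}
\item[$\boxtimes_0$] Every subset of $K$ of size at most $\theta$ is contained in an $m$-closure.
\item[$\boxtimes_1$] No tuple in $D^{m+1}$ is $K$-free.
\end{itemize}

For $\boxtimes_0$, suppose $K(x,\bar y)$. One of the atoms $Y_l$ with $S(x,\bar y)\in U_l$ is not split, and then $Y_l\setminus S(x,\bar y)$ is null. Given $\theta$ tuples from $K$, we can choose for each $l$ some $A_l\in Y_l$ outside all the null sets arising in this way. The tuples then lie in $\bigcup_l C(\cdot\,;c_{A_l})$.

For $\boxtimes_1$, fix $\bar x$. Each $U_l$ contains the set of $A\in\Omega_0$ that contain $\bar x$, and so it contains $S(x_j,\bar x_{\neq j})$ for some $j$. One value of $j$ serves at least $r/(m+1)$ indices $l$.

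By $\boxtimes_0$ every fibre $K(\bar y)$ is $\theta$-thin. It remains to see that the fibres over $B^m$ cover $D$. If $m=0$ this is $\boxtimes_1$. Otherwise, fix $x\in D$. By $\boxtimes_0$ there is an $m$-closure $C'$ containing $K\cap(B\cup\{x\})^{m+1}$. The relation $y\in C'(x,\bar w)$, in the variables $y,\bar w$, is an $(m-1)$-closure. Since $\dim B=m$, it has a free tuple $\bar y\in B^m$. So $y_j\notin K(x,\bar y_{\neq j})$ for all $j$. Applying $\boxtimes_1$ to $(x,\bar y)$ gives $x\in K(\bar y)$.
\end{proof}

\subsection{The Tukey type}

Two directed sets are \emph{Tukey equivalent} if there are maps in both directions that send unbounded sets to unbounded sets. Products of cardinals are ordered coordinatewise, and the empty product is a point.

Let $\Lambda$ be the set of infinite regular cardinals $\lambda$ such that $D$ contains a family $(u_\alpha)_{\alpha<\lambda}$ with no bounded subfamily of size $\lambda$.

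\begin{lemma}\label{lem_shatter}
Let $A\subseteq D$, and fix an upper bound $u(F)$ for each finite $F\subseteq A$. There are no infinite sets $B_0,\ldots,B_d\subseteq A$ such that $B_0$ is not contained in a finite union of sets $\down u(F)$ and, for each $j>0$, $B_j$ is not contained in a union of $|B_0\cup\cdots\cup B_{j-1}|$ such sets. In particular, $\Lambda$ is finite.
\end{lemma}
\begin{proof}
Suppose there are such sets. Choose $x_d,\ldots,x_0$ in this order, with $x_j\in B_j$ not below $u(F)$ for any finite $F\subseteq B_0\cup\cdots\cup B_{j-1}\cup\{x_{j+1},\ldots,x_d\}$. The $x_j$ are distinct, and for $F\subseteq\{x_0,\ldots,x_d\}$ we have $x_j\leq u(F)$ if and only if $x_j\in F$. This contradicts the choice of $d$.

If $\Lambda$ had $d+1$ elements, the families witnessing them, taken in increasing order of size, would give such sets.
\end{proof}

\begin{lemma}\label{lem_gap}
Let $\mu\notin\Lambda$ be an infinite cardinal, and suppose that $D$ is a union of fewer than $\mu$ sets that are ${<}\mu$-thin. Then every ${<}\mu$-thin set is $\mu$-thin.
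\end{lemma}
\begin{proof}
Let $A$ be ${<}\mu$-thin and of size $\mu$. We show that it is bounded.

If $\mu$ is regular, enumerate $A$ and let $u_\alpha$ bound the first $\alpha$ elements. As $\mu\notin\Lambda$, some $\mu$ of the $u_\alpha$ have a common bound, and this bounds $A$.

Suppose that $\mu$ is singular, and write $D=\bigcup_{i<\nu}D_i$ with $\nu<\mu$ and each $D_i$ ${<}\mu$-thin. Some $D_i$ contains an upper bound for every finite subset of $A$. Indeed, otherwise we could pick a counterexample for each $i$, and their union would be an unbounded subset of $A$ of size less than $\mu$. Choose all the bounds $u(F)$ in this $D_i$. Then a union of fewer than $\mu$ sets $\down u(F)$ is bounded.

Assume that $A$ is unbounded. For each infinite $\theta<\mu$, some subset of $A$ of size less than $\mu$ is not contained in a union of $\theta$ sets $\down u(F)$. For otherwise $A$ would be contained in a union of $\theta\cdot\cf\mu<\mu$ of them. We can therefore choose $B_0,\ldots,B_d$ one after the other so as to contradict Lemma \ref{lem_shatter}.
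\end{proof}

The following statement includes Theorem \ref{th_tukey}.

\begin{thm}\label{th_dir}
Let $\Lambda=\{\lambda_1<\cdots<\lambda_r\}$ and $P=\lambda_1\times\cdots\times\lambda_r$.
\begin{enumerate}
\item There is a family $(u_s)_{s\in P}$ in $D$ such that each $u\in D$ lies below $u_s$ for all sufficiently large $s$. Moreover, $D$ is Tukey equivalent to $P$.
\item For every regular uncountable $\mu$, the set $D$ is a union of fewer than $\mu$ externally definable ${<}\mu$-thin sets.
\end{enumerate}
\end{thm}
\begin{proof}
Put $P_j=\lambda_1\times\cdots\times\lambda_j$ and $\lambda_{r+1}=\infty$. By convention, every set is $\lambda_0$-thin. We prove the following by induction on $j\leq r$.

\begin{itemize}
\item[$\otimes_j$] $D$ is the union of an increasing family $(X_s)_{s\in P_j}$ of $\lambda_j$-thin sets, and every $\lambda_j$-thin set is ${<}\lambda_{j+1}$-thin.
\end{itemize}

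The second half of $\otimes_j$ follows from the first, by applying Lemma \ref{lem_gap} successively to the infinite cardinals $\mu$ with $|P_j|<\mu<\lambda_{j+1}$. For $j=0$, the first half holds with the single set $D$.

Assume $\otimes_j$, with $j<r$, and let $\lambda=\lambda_{j+1}$. By Proposition \ref{prop_cover}, write $D=\bigcup_{\xi<\lambda}D_\xi$ with each $D_\xi$ $\lambda$-thin. For each $\xi$ there is $s(\xi)\in P_j$ such that every subset of $D_\xi$ of size at most $\lambda$ has an upper bound in $X_{s(\xi)}$. Otherwise the union of one counterexample for each $s$ would be unbounded. For $s\in P_j$ and $\alpha<\lambda$, put
\[X_{s,\alpha}=\bigcup\{D_\xi:\ \xi<\alpha,\ s(\xi)\leq s\}.\]
This is an increasing family with union $D$. A subset of $X_{s,\alpha}$ of size at most $\lambda$ is a union of fewer than $\lambda$ pieces, each with an upper bound in $X_s$. Since $X_s$ is ${<}\lambda$-thin, the subset is bounded. This proves $\otimes_{j+1}$.

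By $\otimes_r$, the sets $X_s$ for $s\in P$ are bounded. Any choice of bounds $u_s$ gives the first assertion of (1). A map sending each $u$ to an index $s$ with $u\in X_s$ takes unbounded sets to unbounded sets. In the other direction, let $(u^j_\alpha)_{\alpha<\lambda_j}$ witness that $\lambda_j\in\Lambda$, and send $s\in P$ to an upper bound of $u^1_{s_1},\ldots,u^r_{s_r}$. An unbounded subset of $P$ is unbounded in some coordinate, so its image is unbounded.

For (2), if no element of $\Lambda$ is less than $\mu$, then $D$ itself is ${<}\mu$-thin by $\otimes_0$. Otherwise let $\lambda_j$ be the largest such element, and combine Proposition \ref{prop_cover} for $\theta=\lambda_j$ with $\otimes_j$.
\end{proof}

\subsection{Types and externally definable sets}\label{sec_conseq}

\begin{cor}\label{cor_array}
Let $M\models T$ be any model, and let $a$ and $\pi$ be as in Fact \ref{fact_simon}. For each $\phi(x;y)$ there are formulas $\zeta(x;t)$ and $\delta(x;t,y)$, a finite product $P$ of regular cardinals, and a family $(e_s)_{s\in P}$ in $M$ such that:
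\begin{enumerate}
\item all instances of $\delta$ are in $\pi$, and $\zeta(a;e_s)$ holds for all $s$;
\item for each $b\in M$, the formula $\zeta(x;e_s)\wedge\delta(x;e_s,b)$ decides $\phi(x;b)$ for all sufficiently large $s$.
\end{enumerate}
\end{cor}
\begin{proof}
Let $\zeta_0,\delta_0$ be given by Fact \ref{fact_simon}. Put $E=\zeta_0(a;M)$, and say that $e\in E$ covers $b$ if $\zeta_0(x;e)\wedge\delta_0(x;e,b)$ decides $\phi(x;b)$. Lemma \ref{lem_directed} gives a family $(W_u)_{u\in D}$ of subsets of $E^n$, definable in $M^{\rm Sh}$. Apply Theorem \ref{th_dir}(1) to $D$ and choose $e_s\in W_{u_s}$. Let $\zeta$ and $\delta$ be the conjunctions of $\zeta_0$ and of $\delta_0$ over the $n$ entries of the parameter.
\end{proof}

\begin{cor}\label{cor_thin}
Let $Z$ be externally definable in $M\models T$, and let $\mu$ be regular and uncountable. Then $Z$ is a union of fewer than $\mu$ externally definable sets $Y$ with the following property: every subset of $Y$ of size less than $\mu$ is contained in an $L(M)$-definable subset of $Z$.
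\end{cor}
\begin{proof}
Assume that $Z$ is non-empty, and take $\theta(x;v)$ from Fact \ref{fact_ext}(2). Apply Lemma \ref{lem_directed} in $M^{\rm Sh}$ to the relation $\theta$, with $X=Z$ and $E=\{v:\theta(M;v)\subseteq Z\}$. Let $Z_u$ be the set of points of $Z$ that are covered by every element of $W_u$. These sets increase with $u$ and have union $Z$. Each of them lies in an $L(M)$-definable subset of $Z$, as one sees by picking any element of $W_u$. Now take the sets $Y=\bigcup_{u\in D'}Z_u$, where $D'$ runs over the thin sets of Theorem \ref{th_dir}(2).
\end{proof}

For $\mu=\theta^+$ this contains the main theorem of \cite{BBKS}: an externally definable set of size $\theta^+$ has a definable subset of size at least $\theta$.

\section{Distal types}\label{sec_distal}

In this section $N$ is an external expansion of a model $M$ of $T$. Formulas and types are those of $N$ unless $L$ is mentioned. A definable type is identified with its canonical extension to larger sets. We write $d_p\phi$ for the definition of $p_\phi$.

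The plan is to build a definable type such that each realization contains the parameters needed to compress the later terms of a Morley sequence.

\subsection{Compressible definable types}

\begin{defi}
A \emph{scheme} is a pair of formulas $(\psi(x;y),d\psi(y))$ over $N$. Its \emph{instances} are the formulas $\psi(x;b)$ with $b\models d\psi$. A set $\Pi$ of schemes is a \emph{compressible system} if its instances are jointly consistent and, for any $\sigma_1,\ldots,\sigma_m\in\Pi$, there is $\tau\in\Pi$ such that every finite set of instances of $\sigma_1,\ldots,\sigma_m$ is implied by a single instance of $\tau$. A type \emph{contains} $\Pi$ if it contains all the instances of $\Pi$ over its domain.
\end{defi}

A compressible system remains one in every external extension. We will use three examples.
\begin{itemize}
\item The family $(W_u)_{u\in D}$ of Lemma \ref{lem_directed} is a system with one scheme.
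\item If $p\in S(N)$ is compressible, name the externally definable sets $d_p\phi=\{b:\phi(x;b)\in p\}$. The schemes $(\phi,d_p\phi)$ then form a system.
\item A union of systems in pairwise disjoint variables is a system, once it is closed under conjunctions of schemes.
\end{itemize}

The proof of the next lemma is a relative form of the construction of compressible types in \cite[Section 4.1]{decomp}.

\begin{lemma}\label{lem_complete}
Every compressible system $\Pi(x)$ over $N$ is contained in a definable compressible complete type over some external extension of $N$.
\end{lemma}
\begin{proof}
We first find a compressible type, not necessarily definable. Call $(N',p)$ \emph{admissible} if $N'\succ N$ and $p\in S_x(N')$ contains $\Pi$. Admissible pairs exist and are closed under unions of chains. By the usual chain construction, there is one with the following closure property. For every $\delta(x;w)$ over $N'$, if some admissible extension of $(N',p)$ contains an instance of $\neg\delta$, then so does $p$.

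Fix $\phi(x;y)$. Apply Fact \ref{fact_simon}, in the theory of $N'$, to the restriction of $p$ to the variables of $\phi$. We obtain $\zeta(x;t)$ and $\delta(x;w)$, where $w=(t,y)$. All instances of $\delta$ over $N'$ lie in $p$. By the closure property, for every $w$ in a monster model extending $N'$, the formula $\delta(x;w)$ follows from $p$ together with the instances of $\Pi$. So there are $\chi\in p$ and $\tau\in\Pi$ such that $\chi$ and one instance of $\tau$ imply $\delta(x;w)$.

For fixed $\chi$ and $\tau$, this is a definable condition on $w$. By compactness, finitely many pairs $(\chi,\tau)$ suffice for all $w$, and hence a single pair does. When $w$ is in $N'$, the instance of $\tau$ can be taken over $N'$.

Let $\tau'\in\Pi$ be such that each finite set of instances of $\tau$ is implied by one instance of $\tau'$. Given a finite set $A_0$, take $e$ as in Fact \ref{fact_simon}(2). The formulas $\delta(x;e,b)$ for $b\in A_0$ all follow from $\chi$ and one instance of $\tau'$. The conjunction of these two formulas with $\zeta(x;e)$ belongs to $p$ and implies $p_\phi|A_0$. Thus $p$ is compressible.

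Now name the sets $d_p\phi$. This turns $p$ into a compressible system over an external expansion of $N'$, whose instances include those of $\Pi$. Repeat the construction $\omega$ times. In the union, every formula has been given a definition and a compressing formula.
\end{proof}

The next lemma is close to the transitivity of compressibility proved in \cite{BKS}.

\begin{lemma}\label{lem_product}
If $p(x),r(z)\in S(N)$ are definable and compressible, then so is $p\otimes r$.
\end{lemma}
\begin{proof}
The product is definable. Fix $\phi(x,z;y)$. It is enough to compress the positive instances of $\phi$, since we may argue in the same way for $\neg\phi$. Let $\zeta(x;t)$ compress $p$ for the formula $\phi(x;z,y)$. By definability it does so over any elementary extension. Put
\[R(z,y;t):=\forall x\,\big(\zeta(x;t)\rightarrow\phi(x,z;y)\big).\]

Let $A_0\subseteq N$ be a finite set of tuples $b$ with $\phi(x,z;b)\in p\otimes r$, and let $c\models r$. In a model containing $Nc$, some $t\models d_p\zeta$ satisfies $R(c,b;t)$ for all $b\in A_0$. Apply Fact \ref{fact_bks} to $R(c,\cdot\,;\cdot)$, with $X=A_0$ and $E$ the set defined by $d_p\zeta$. We get formulas $\chi_1(z;t),\ldots,\chi_n(z;t)$, each a conjunction of $d_p\zeta(t)$ with at most $k$ formulas of the form $R(z,b;t)$ or $\neg R(z,b;t)$, where $b\in A_0$. Each $\chi_l(c;t)$ is consistent, and for each $b\in A_0$ there is $l$ such that
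\[\forall t\,\big(\chi_l(z;t)\rightarrow R(z,b;t)\big)\ \in\ r.\]

The numbers $n$ and $k$ do not depend on $A_0$. So the displayed formulas are instances of finitely many fixed formulas, and they all follow from an instance $\eta(z)\in r$ of one fixed formula. Consider
\[\eta(z)\ \wedge\ \bigwedge_{l\leq n}\exists t\,\big(\chi_l(z;t)\wedge\zeta(x;t)\big).\]
This belongs to $p\otimes r$ and implies $\phi(x,z;b)$ for all $b\in A_0$. It is an instance of one of finitely many formulas that do not depend on $A_0$, and these can be coded into one.
\end{proof}

\subsection{Distal Morley sequences}

Distality does not pass to arbitrary reducts, but it does survive forgetting externally definable sets. For whole theories this is due to Boxall and Kestner \cite{BK}. We need it for a single sequence.

\begin{lemma}\label{lem_descent}
Let $(d_i)$ be an indiscernible sequence in $N$ that is distal in the theory of $N$. Let $a_i$ be the subtuple of $d_i$ on a fixed set of coordinates. Then $(a_i)$ is distal in $T$.
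\end{lemma}
\begin{proof}
Suppose not. Let $J$ be a dense sequence with the $L$-EM-type of $(a_i)$, and let $u_1,u_2$ fill distinct Dedekind cuts $\mathfrak c_1,\mathfrak c_2$ of $J$ without filling them jointly. Take $\rho(y_1,y_2)\in L(J)$ true of $(u_1,u_2)$ and false of every pair that does fill them jointly. We may assume that $N$ is sufficiently saturated, and that $J$ consists of the subtuples of a sequence $J^+$ in $N$ with the EM-type of $(d_i)$ in the full language.

Let $p_k(y_k)$ be the limit type of the left half of $\mathfrak c_k$ over $J^+$, in the full language. Every realization of $p_k$ extends to a tuple filling the corresponding cut of $J^+$. As $J^+$ is distal, $p_1\cup p_2\vdash\neg\rho$. Hence there are definable sets $Z_k\in p_k$ such that $\rho$ fails on $Z_1\times Z_2$.

Each $Z_k$ contains an end segment of the left half of $\mathfrak c_k$. By Fact \ref{fact_ext}(2) and saturation, that segment is contained in an $L(M)$-definable set $Z_k'\subseteq Z_k$. By Fact \ref{fact_base}, the $L(M)$-formula $\rho(y_1,y_2)\wedge Z_1'(y_1)\wedge Z_2'(y_2)$ is consistent. It is then realized in $M$, a contradiction.
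\end{proof}

\begin{thm}\label{th_extend}
Every compressible system $\Pi(x)$ over $N$ is contained in a definable type $q(x)$, over some external extension of $N$, whose Morley sequences are distal in $T$.
\end{thm}
\begin{proof}
We build a chain of external extensions $N_k$ and definable compressible types $q_k(x^k)\in S(N_k)$, in growing tuples of variables. Lemma \ref{lem_complete} gives $q_0$ containing $\Pi$, with $x^0=x$.

Suppose that $q_k$ is given. For each $n$, the type $q_k^{(n)}$ of $n$ terms of a Morley sequence is definable and compressible, by Lemma \ref{lem_product}. For each formula $\phi(\bar x;y)$ in the language of $N_k$, where $\bar x$ consists of $n$ copies of $x^k$, let $\zeta_\phi(\bar x;t)$ compress the $\phi$-part of $q_k^{(n)}$. Put
\[E_\phi=\{e:\ \zeta_\phi(\bar x;e)\in q_k^{(n)}\},\]
and say that $e\in E_\phi$ covers $b$ if $\zeta_\phi(\bar x;e)$ decides $\phi(\bar x;b)$. Lemma \ref{lem_directed} gives a compressible system in a new tuple of variables $\bar t_\phi$. It implies that the entries of $\bar t_\phi$ lie in $E_\phi$ and that $\bar t_\phi$ covers every $b$.

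Apply Lemma \ref{lem_complete} to the union of these systems and of the schemes of $q_k$. This gives $N_{k+1}$ and $q_{k+1}$. On formulas from stage $k$, the type $q_{k+1}$ has the same definitions as $q_k$, and the same is then true of their powers.

Let $N^*$ and $q^*$ be the unions. Then $q^*$ is a definable complete type over $N^*$. Let $(d_i)_{i\in\mathbb Q}$ be a Morley sequence of it. Fix $i<j_1<\cdots<j_n$ and a formula $\phi(\bar x;b)$ with $b\in d_{<i}$. The formula $\phi$ was treated at some stage. Since $d_i\models q^*|N^*d_{<i}$, some entry $e$ of its $\bar t_\phi$-part lies in $E_\phi$ and covers $b$. The tuple $(d_{j_1},\ldots,d_{j_n})$ realizes $q^{*(n)}$ over $N^*d_i$, so it satisfies $\zeta_\phi(\bar x;e)$. This is a formula over $d_i$ that decides $\phi(\bar x;b)$.

By Lemma \ref{lem_crit}, applied with the elements of $N^*$ named, the sequence is distal in the theory of $N^*$. By Lemma \ref{lem_descent}, the restriction $q$ of $q^*$ to $x$ is as required.
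\end{proof}

\subsection{Distal sequences in saturated models}

Theorem \ref{th_extend} produces a sequence in an elementary extension. We now copy it into a given saturated model so that it runs cofinally through a given set. The copy must stay inside an externally definable set, and Corollary \ref{cor_thin} is what allows saturation to be used for this.

\begin{prop}\label{prop_copy}
Let $M$ be $\kappa$-saturated and let $\lambda$ be regular with $|T|<\lambda<\kappa$. Let $Z\subseteq M^{|t|}$ be externally definable, let $R(y,t)\in L(M)$, and let $A\subseteq M^{|y|}$ be non-empty and of size at most $\lambda$. Suppose that every subset of $A$ of size less than $\lambda$ is covered by an element of $Z$.

Then there are $n$ and a distal sequence $(\bar e_\alpha)_{\alpha<\lambda}$ of elements of $Z^n$ such that each $b\in A$ is covered by $\bar e_\alpha$ for all sufficiently large $\alpha$.
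\end{prop}
\begin{proof}
Write $A=\{b_\alpha:\alpha<\lambda\}$ and pick $z_\alpha\in Z$ covering $b_{\leq\alpha}$. Apply Corollary \ref{cor_thin} to $Z$ and $\lambda$. One of the resulting sets $Y$ contains $z_\alpha$ for unboundedly many $\alpha$. Take an ultrafilter on these indices containing the end segments, and let $X$ be the limit of the sets $R(M,z_\alpha)$ along it. Then $X$ is externally definable and contains $A$, and each finite subset of $X$ is covered by an element of $Y$.

Let $N=(M,X,Y)$. By Lemma \ref{lem_directed} and Theorem \ref{th_extend}, there is a definable type $q(\bar t)$ over an external extension $N^*$, with $\bar t=(t_1,\ldots,t_n)$, whose Morley sequences are distal in $T$. It says that $\bar t\in Y^n$ and that $\bar t$ covers every $b\in X(N^*)$. Let $\Gamma$ be the $L$-EM-type of its Morley sequences.

For $\psi(\bar t_1,\ldots,\bar t_k)\in\Gamma$ and $m\geq1$, consider the sentence
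\[\forall\bar b_1\in X^m\ \exists\bar t_1\in Y^n\ \cdots\ \forall\bar b_k\in X^m\ \exists\bar t_k\in Y^n\ \Big(\psi(\bar t_1,\ldots,\bar t_k)\wedge\bigwedge_{j\leq k}\bar t_j\text{ covers }\bar b_j\Big).\]
It holds in $N^*$. To see this, put $\psi_k=\psi$ and let $\psi_{j-1}$ be the $q$-definition of $\psi_j$ in its last variable, so that $\psi_0$ is true. Suppose that $\bar t_1,\ldots,\bar t_{j-1}\in N^*$ satisfy $\psi_{j-1}$, and let $\bar b_j$ be given. The formula saying that $\bar t_j$ lies in $Y^n$, covers $\bar b_j$ and satisfies $\psi_j$ belongs to $q$, so it is realized in $N^*$.

The sentence is in the language of $N$, so it also holds in $N$. Fix Skolem functions on $N$ for all these sentences; there are at most $|T|$ of them. Let $Y_\alpha\subseteq Y$ consist of the entries of their values at arguments from $b_{\leq\alpha}$. Then $|Y_\alpha|<\lambda$, so $Y_\alpha$ is contained in an $L(M)$-definable set $Z_\alpha\subseteq Z$.

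Now consider the following set of $L(M)$-formulas in variables $(\bar t_\alpha)_{\alpha<\lambda}$:
\begin{itemize}
\item the sequence $(\bar t_\alpha)$ has EM-type $\Gamma$;
\item $\bar t_\alpha\in Z_\alpha^n$;
\item $\bar t_\alpha$ covers $b_\beta$ for all $\beta\leq\alpha$.
\end{itemize}
A finite part involves indices $\alpha_1<\cdots<\alpha_k$, one formula $\psi\in\Gamma$, and tuples $\bar b_j$ from $b_{\leq\alpha_j}$, which we may take of equal length. The Skolem functions satisfy it. Indeed the $j$-th witness depends only on $\bar b_1,\ldots,\bar b_j$, so its entries lie in $Y_{\alpha_j}$. The whole set has at most $\lambda<\kappa$ parameters and variables, and is therefore realized in $M$.
\end{proof}

\section{Decomposition}\label{sec_main}

We now prove Theorem \ref{th_main}. Fix $\kappa>|T|$, a $\kappa$-saturated model $M$ and a tuple $a$ of length at most $|T|$. Call a sequence \emph{eligible} if it is a distal indiscernible sequence of finite tuples from $M$ whose length is a regular cardinal strictly between $|T|$ and $\kappa$.

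The first step is Shelah's maximality argument \cite{Sh900,Sh950}, run with eligible sequences only.

\begin{lemma}\label{lem_max}
There is a tuple $c$ as in Theorem \ref{th_main}(2), of length at most $|T|$, such that $\tp(a/Mc)$ is weakly orthogonal to $\lim(I)|Mc$ for every eligible $I$.
\end{lemma}
\begin{proof}
We construct pairs $(b_\xi^0,b_\xi^1)$ for as long as possible. Write $b_{<\xi}$ for the tuple of all earlier pairs. Suppose that $\tp(a/Mb_{<\xi})$ is not weakly orthogonal to $r_\xi|Mb_{<\xi}$, where $r_\xi$ is the limit type of some eligible sequence. Then there are a formula $\phi_\xi(x,y)$ over $Mb_{<\xi}$ and $b_\xi^0\models r_\xi|Mb_{<\xi}$ such that $\phi_\xi(a,y)\in r_\xi$ and $\neg\phi_\xi(a,b_\xi^0)$ holds. Choose $b_\xi^1\models r_\xi|Mb_{<\xi}ab_\xi^0$, so that $\phi_\xi(a,b_\xi^1)$ holds.

Suppose this continues for $|T|^+$ steps. Write $\phi_\xi$ as an $L$-formula with parameters $\bar b_\xi$ from $b_{<\xi}$ and $m_\xi$ from $M$. By Fodor's lemma and the pigeonhole principle, there is an infinite set $S$ on which the $L$-formula, the coordinates of $a$ that it uses, and $\bar b_\xi$ are constant. So for $\xi\in S$ we have $\phi_\xi=\phi(x;\bar b,m_\xi,y)$, with $\bar b$ taken from $b_{<\min S}$.

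For $\xi_1<\cdots<\xi_n$ in $S$ and $\sigma\in2^n$, the tuple $(b_{\xi_1}^{\sigma_1},\ldots,b_{\xi_n}^{\sigma_n})$ realizes over $M\bar b$ the Morley product of $r_{\xi_1},\ldots,r_{\xi_n}$. Its type over $M\bar b$ therefore does not depend on $\sigma$. The truth values of $\phi(a;\bar b,m_{\xi_i},b_{\xi_i}^{\sigma_i})$ follow the pattern $\sigma$. By applying automorphisms over $M\bar b$, we see that the formulas $\phi(x;\bar b,m_{\xi_i},b_{\xi_i}^1)$ realize every pattern. This contradicts NIP.

So the construction stops at some $\xi<|T|^+$. Let $c$ list the tuples $b^0_\gamma,b^1_\gamma$ for $\gamma<\xi$, in the order in which they were chosen.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
Take $c$ from Lemma \ref{lem_max}. Put $p(x,z)=\tp(ac/M)$ and $r(z)=\tp(c/M)$, and let $\pi(x,z)$ be given by Fact \ref{fact_simon} for the tuple $ac$. Clauses (1) and (2) hold.

Call a set of formulas $\Sigma\subseteq p$ \emph{controlled} if there is $\Sigma_0\subseteq p$ of size at most $|T|$ with $\Sigma_0\cup r\cup\pi|M\vdash\Sigma$. To prove (3), we show by induction on $\lambda=|\Sigma|$ that $\Sigma$ is controlled whenever $\lambda<\kappa$. This is clear for $\lambda\leq|T|$, so let $\lambda>|T|$. A union of $|T|$ controlled sets is controlled, so we may assume that $\Sigma=\{\phi(x,z;b):b\in A\}$ for a single formula $\phi$, with $|A|=\lambda$. By the induction hypothesis, it suffices to derive $\Sigma$ from $r\cup\pi|M$ and fewer than $\lambda$ formulas of $p$.

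Apply Corollary \ref{cor_array} to $ac$ and $\phi$, obtaining $\zeta$, $\delta$ and $(e_s)_{s\in P}$. Let $Z=\zeta(a,c;M)$, and say that $e$ covers $b$ if $\zeta(x,z;e)\wedge\delta(x,z;e,b)$ decides $\phi(x,z;b)$. This is an $L(M)$-definable relation. If $e\in Z$ covers $b\in A$, then
\begin{equation}\label{eq_cover}
\{\zeta(x,z;e)\}\cup\pi|M\ \vdash\ \phi(x,z;b).
\end{equation}

For each $b\in A$, choose $s(b)\in P$ such that $e_s$ covers $b$ for all $s\geq s(b)$. Let $P_0$ be the product of the factors of $P$ that are less than $\lambda$. There are finitely many factors, so $|P_0|<\lambda$. For $\beta\in P_0$, let $A_\beta$ be the set of $b\in A$ such that $s(b)$ projects to $\beta$. It is enough to derive the part of $\Sigma$ indexed by a non-empty $A_\beta$ from $r\cup\pi|M$ and a single formula of $p$.

\smallskip
\emph{Case 1: $\lambda$ is not a factor of $P$.} The remaining factors are regular and larger than $\lambda$. So the indices $s(b)$ for $b\in A_\beta$ have an upper bound $s$, and $e_s$ covers $A_\beta$. By \eqref{eq_cover}, the formula $\zeta(x,z;e_s)$ suffices.

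\smallskip
\emph{Case 2: $\lambda$ is a factor of $P$.} Then $\lambda$ is regular, and the same argument shows that every subset of $A_\beta$ of size less than $\lambda$ is covered by an element of $Z$. Proposition \ref{prop_copy} gives an eligible sequence $I=(\bar e_\alpha)_{\alpha<\lambda}$ in $Z^n$ whose terms eventually cover each element of $A_\beta$. Put
\[\tilde\zeta(x,z;\bar t)=\bigwedge_{l\leq n}\zeta(x,z;t_l).\]
Then $\tilde\zeta(a,c;\bar t)\in\lim(I)$. By Lemma \ref{lem_max} and compactness, there are $\chi(x,z)\in p$ and $\theta(z,\bar t)\in L(M)$ such that $\theta(c,\bar t)\in\lim(I)$ and
\[\forall x,\bar t\ \big(\chi(x,z)\wedge\theta(z,\bar t)\rightarrow\tilde\zeta(x,z;\bar t)\big)\ \in\ r.\]
For all sufficiently large $\alpha$ we have $\theta(z,\bar e_\alpha)\in r$, and therefore
\[\{\chi(x,z)\}\cup r\ \vdash\ \tilde\zeta(x,z;\bar e_\alpha).\]
Each $b\in A_\beta$ is covered by one of these tuples $\bar e_\alpha$. By \eqref{eq_cover}, the formula $\chi$ suffices.
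\end{proof}

\subsection{Existence of distal sequences}

Recall that $p\in S(M)$ is \emph{stable} if no formula has the order property with one side ranging over the realizations of $p$. An unstable theory has a non-stable type over some model.

\begin{proof}[Proof of Theorem \ref{th_distal}]
Suppose that $p$ is not stable. By \cite[Theorem 4.14]{decomp}, it has a non-realized compressible extension $p'$ over a model. Name the sets $d_{p'}\phi$. We obtain a compressible system whose instances include all of $p$, and also $x\neq b$ for every $b$. By Theorem \ref{th_extend}, it is contained in a definable type whose Morley sequences are distal. Such a sequence is non-constant, is indiscernible over $M$, and consists of realizations of $p$.

Conversely, if $p$ is stable, every $M$-indiscernible sequence of its realizations is an indiscernible set. A non-constant indiscernible set is not distal, because one tuple can fill two different cuts.
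\end{proof}

Finally, over an arbitrary model, the parameters in Simon's theorem can be taken from a distal sequence. As in \cite{decomp}, we write $(M,a)$ for the structure on $M$ with a predicate for each relation defined by a formula over $a$.

\begin{cor}
Let $M$, $a$ and $\pi$ be as in Fact \ref{fact_simon}. There are $(M',a)\succ(M,a)$ and a distal sequence $(d_i)_{i\in\mathbb Q}$ in $M'$, indiscernible over $Ma$, such that $a\models\pi|M'$ and, for every $i$,
\[\tp(a/d_i)\cup\pi|M'\ \vdash\ \tp(a/Md_{<i}).\]
\end{cor}
\begin{proof}
Work in $N=(M,a)$. For each $\phi$, take the family $(W_u)$ from the proof of Corollary \ref{cor_array}, in a tuple of variables of its own. Apply Theorem \ref{th_extend} to the union of these systems. Let $(d_i)$ be a Morley sequence of the resulting type in an elementary extension, and view the reduct of that extension as a structure $(M',a)\succ(M,a)$.

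Since $\pi$ is generated by schemes over $M$, elementarity gives $a\models\pi|M'$. For each $\phi$ and each $b\in Md_{<i}$, some subtuple $e$ of $d_i$ satisfies $\zeta_0(a;e)$ and is such that $\zeta_0(x;e)\wedge\delta_0(x;e,b)$ decides $\phi(x;b)$. This is the required implication.
\end{proof}

\end{document}
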